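\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Rigorous Bounds on Thermal Vortices and Long-Range Order on Curved Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use correlation inequalities to study the XY model of tangent vectors on a curved surface. Simulations have indicated that curvature leaves the proliferation of vortices unchanged, and have suggested the same for the critical temperature. We prove quantitative forms of both statements. On a fixed compact surface covered by a mesh of $N$ sites, the local vortex densities differ from those of the unfrustrated model on the same mesh by at most $N^{o(1)}$ vortices in total, once integrated over a temperature window. The window may contain the transition. At every temperature, the susceptibility lies between $e^{-\beta E}$ and $1$ times its unfrustrated value, where $E$ is the ground-state energy. This energy is bounded in $N$ on a Gaussian bump of any aspect ratio. On nearly regular meshes the critical temperature is exactly that of the planar triangular lattice.
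\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional systems with a planar order parameter disorder through the Kosterlitz-Thouless (KT) transition, at which vortex pairs unbind and power-law correlations become exponential \cite{KT}. For the flat XY model much of this picture is established. Correlations decay at least as fast as a power at every temperature \cite{MS}, a power-law phase exists \cite{FS}, and no intermediate behavior occurs \cite{vEL}. A recent preprint also obtains the critical exponent $1/4$ on the square lattice \cite{OAI}.

On a curved substrate, tangent vectors cannot all be parallel, and each vortex feels a geometric potential \cite{VT}. On a Gaussian bump this potential can unbind a dipole even at zero temperature \cite{VN}. The low-energy configurations of a discrete tangent model have been analyzed rigorously in Ref.~\cite{CS}.

The finite-temperature problem has been studied by renormalization arguments and simulations, for example on spheres \cite{KW,Song}, on the hyperbolic plane \cite{CW} and on undulated surfaces \cite{Brito}. The outcome depends on the geometry. Moreover, scaling arguments and simulations show that an arbitrarily small uniform frustration destroys the KT phase of an infinite plane \cite{APV}. There is thus no evident reason for curvature to be harmless.

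G\'omez, Garc\'ia, Vega and Lorenzana \cite{GGVL} simulated Gaussian bumps with about $20000$ sites. Within numerical error, they found that the vortex density and the short-range order do not depend on the aspect ratio. They explained this by an estimate of the activation energy of a dipole, and speculated that the critical temperature is the planar one. They also found that on steep bumps the two-point function depends strongly on the path used for parallel transport, and suggested that three-point functions might be needed to detect order.

In this work we prove the independence of curvature for the Hamiltonian of Ref.~\cite{GGVL}, on every compact oriented surface, with an error per site of $N^{-1+o(1)}$ after integration over temperature. We also prove that on a bump the modulus of the two-point function detects the order, up to a constant factor, and we identify the critical temperature. We know of no earlier bounds of this precision. No continuum approximation, dilute-gas expansion or simulation is used.

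Section~\ref{sec:model} defines the model and the meshes. Section~\ref{sec:results} states the results for vortices and for long-range order. Section~\ref{sec:disc} gives the mechanism behind them, with complete proofs, and Sec.~\ref{sec:concl} summarizes what is and is not established.

\section{Model and Meshes}
\label{sec:model}

Let $M$ be a smooth, compact, connected, oriented surface, possibly a piece of a larger surface cut out by a piecewise smooth boundary. The example to keep in mind is the bump of height $\alpha r_0\exp(-r^2/2r_0^2)$ over a square. We keep $M$ fixed and triangulate it with $N$ vertices, with $N$ large, and we write $a=N^{-1/2}$. Equivalently, the lattice spacing is fixed and the substrate is enlarged at constant shape.

We assume that, for some constant $C_0$, all triangles have diameter at most $C_0a$, and a geodesic ball of radius $s\ge a$ contains at most $C_0(s/a)^2$ vertices. Degrees are then bounded, and a ball of radius $r\ge1$ in the graph distance $d$ has $O(r^2)$ vertices.

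Each vertex $x$ carries a unit tangent vector, at an angle $\theta_x$ to an oriented orthonormal frame. Parallel transport along an oriented edge $e=(x,y)$ adds an angle $A_e$. With $\nabla_e\theta=\theta_y-\theta_x$ and $\vartheta_e=\nabla_e\theta-A_e$, the energy in units of the coupling $J$ is
\begin{equation}
H_A=\sum_e(1-\cos\vartheta_e),\qquad E=\min_\theta H_A .
\end{equation}
The boundary is free. We put $\beta=J/k_BT$, $P_A=\exp(\beta\sum_e\cos\vartheta_e)$ and $Z_A=\int P_A$, and denote thermal averages by $\av{\cdot}_A$. All angular integrals and densities refer to the measure $\prod_x d\theta_x/2\pi$. The label $0$ denotes the \emph{unfrustrated} model, with $A=0$ on the same graph. For a bump this is an ordinary XY model on a planar graph.

We allow any transport rule that agrees with Levi-Civita transport up to an angle $O(a^2)$ per edge. This includes the rule of Ref.~\cite{RKI} used in Ref.~\cite{GGVL}, which identifies the projections of an edge onto the two tangent planes. Indeed, the acceleration of a geodesic is normal to the surface, so each projection points along the geodesic up to $O(a^2)$.

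Below, $C$ and $c$ are positive constants that may change from line to line. They may depend on $M$, on $C_0$, on a fixed window $0<\beta_1\le\beta\le\beta_2$ and on other fixed parameters, but never on $N$. Only two geometric facts are needed.

(G1) \emph{For each fixed $R$ and each triangle, frames can be chosen so that $|A_e|\le Ca^2$ on all edges within graph distance $R$ of it.} To see this, transport one frame radially from a vertex of the triangle. The connection form is then of the order of the distance to that vertex, which is $O(a)$, and it is integrated over edges of length $O(a)$.

(G2) \emph{If $M$ has a boundary or is a torus, then $E\le C$. In all cases $E\le C\ln N$.} In the first case $M$ carries a smooth unit tangent field, which costs $O(a^2)$ on each of $O(N)$ edges. In general there is a unit field with finitely many singular points and gradient $O(1/s)$ at distance $s$ from them. An edge at distance $s$ costs $O(\min\{1,a^2/s^2\})$, so each of the $O(\ln N)$ dyadic shells contributes $O(1)$.

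Let $[t]$ denote $t$ reduced to $(-\pi,\pi]$. The holonomy and the vortex charge of a triangle $f$ are
\begin{equation}
\label{eq:charge}
\Phi_f=\Big[\sum_{e\in\partial f}A_e\Big],\qquad 2\pi q_f=\sum_{e\in\partial f}[\vartheta_e]+\Phi_f .
\end{equation}
Both are independent of the frames, $|\Phi_f|\le Ca^2$ by (G1), and $q_f\in\{-1,0,1\}$. We write $\rho_f^{A,\pm}$ for the probability that $q_f=\pm1$, and $\rho_f^A=\av{|q_f|}_A$ for the local vortex density.

The critical temperature depends on the lattice even in the plane, so a comparison with the triangular lattice needs a further assumption. We call the meshes \emph{nearly regular} if there is a set $D$ of at most $C_0\sqrt N$ vertices, including those on the boundary, such that every graph ball avoiding $D$ is isomorphic, center to center, to the ball of the same radius in the triangular lattice. A triangular grid lifted vertically onto a bump is an example. On any $M$ one may also cut each triangle of a fixed smooth triangulation into $n^2$ pieces. This assumption is made only where stated.

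\section{Results}
\label{sec:results}

\subsection{Vortex densities and short-ranged correlations}

We measure the loss of short-range order caused by curvature through
\begin{equation}
\delta_e=\av{\cos\nabla_e\theta}_0-\av{\cos\vartheta_e}_A,\qquad \Delta(\beta)=\sum_e\delta_e .
\end{equation}

\begin{theorem}
\label{th:vort}
(a) Every $\delta_e$ is nonnegative, and $\int_0^\beta\Delta(\beta')\,d\beta'\le\beta E$.

(b) For every $\eta>0$,
\begin{equation}
\label{eq:main}
\int_{\beta_1}^{\beta_2}\sum_f|\rho^A_f-\rho^0_f|\,d\beta\le CN^\eta .
\end{equation}
Further, let $h$ be a Lipschitz function on $M$ that vanishes on the boundary, if there is one, and let $h_f$ be its value at a vertex of $f$. Then for either sign
\begin{equation}
\label{eq:signed}
\int_{\beta_1}^{\beta_2}\Big|\sum_fh_f\,(\rho^{A,\pm}_f-\rho^{0,\pm}_f)\Big|\,d\beta\le CN^\eta .
\end{equation}

(c) There is $\gamma>0$ such that, at every $\beta\in[\beta_1,\beta_2]$,
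\begin{equation}
\Delta+\sum_f|\rho_f^A-\rho_f^0|\le CN^{1-\gamma}.
\end{equation}
On nearly regular meshes, $\rho^0_f$ may be replaced here by the vortex density $\rho_\triangle(\beta)$ of the infinite triangular lattice.
\end{theorem}

The sum in Eq.~\eqref{eq:main} has of order $N$ terms and contains absolute values. It therefore controls the spatial profile as well as the total, and an excess in one region cannot be offset by a deficit in another. By Markov's inequality, the sum is at most $N^{2\eta}$ outside a set of values of $\beta$ of length $O(N^{-\eta})$. A single unbound dipole, such as the one seen on steep bumps in Ref.~\cite{GGVL}, fits within this bound.

The exponent in Eq.~\eqref{eq:signed} is optimal in the class of surfaces considered. On a closed surface of genus $g\ne1$, Eq.~\eqref{eq:charge} and the Gauss-Bonnet theorem give $\sum_fq_f=2-2g$, whereas the unfrustrated model is neutral. With $h=1$, the deviation for one of the two signs is thus at least $1$ at every temperature.

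\subsection{Long-ranged correlations and the critical temperature}

Let $G_A(x,y)=\av{e^{i(\theta_x-\theta_y)}}_A$. A change of frames, or parallel transport along a path, multiplies $G_A(x,y)$ by a phase. Hence $|G_A(x,y)|$ requires no choice of path; its square was used for frustrated planar arrays in Ref.~\cite{APV}. We define the susceptibility
\begin{equation}
\chi_A=\frac1N\sum_{x,y}|G_A(x,y)| .
\end{equation}
The largest eigenvalue $\lambda_A$ of the matrix $G_A$, which is the Penrose-Onsager measure of order \cite{PO}, is also independent of frames and paths.

\begin{theorem}
\label{th:order}
On any finite graph, for any $A$, any $\beta\ge0$ and any weights $\nu_x\ge0$,
\begin{equation}
\label{eq:order}
e^{-\beta E}\sum_{x,y}\nu_x\nu_yG_0(x,y)\le\sum_{x,y}\nu_x\nu_y|G_A(x,y)|\le\sum_{x,y}\nu_x\nu_yG_0(x,y).
\end{equation}
Moreover, $\chi_A/\chi_0$ and $\lambda_A/\lambda_0$ both lie in $[e^{-\beta E},1]$.
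\end{theorem}

The upper bound is known \cite{MMP}; the point is the lower bound. By (G2), on a bump of any aspect ratio $e^{-\beta E}$ stays bounded away from zero as $N\to\infty$. The weights may select a region of any size and position, so the order is comparable to the unfrustrated order on every scale. Any law for the growth of $\chi_0$ with $N$, including its exponent and logarithmic corrections, holds for $\chi_A$ as well. No three-point function is needed.

Let $\beta_{\rm KT}$ be the supremum of the values of $\beta$ at which correlations decay exponentially on the infinite triangular lattice. It is positive and finite \cite{FS,vEL}.

\begin{theorem}
\label{th:tc}
Consider nearly regular meshes on any $M$, and fix $\beta$. If $\beta<\beta_{\rm KT}$, then $\chi_A$ is bounded as $N\to\infty$. If $\beta\ge\beta_{\rm KT}$, then $\chi_A\to\infty$, and $\chi_A\ge cN^{1/4}$ when $M$ has a boundary or is a torus.
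\end{theorem}

For these meshes, this proves the equality of critical temperatures proposed in Ref.~\cite{GGVL}.

\section{Discussion}
\label{sec:disc}

The geometric potential can exceed $k_BT$ over a large part of the substrate, yet it hardly changes the vortex density. The reason has three parts. Curvature raises the free energy by at most $E$, which is not extensive. It weakens the correlation on every bond, so this small total cannot hide large local changes of opposite signs. Finally, the bond correlations near a triangle control the distribution of its spins almost linearly. The last step is the main technical contribution of this work.

\subsection{The cost of frustration}

We compare two models on the same graph. The first has weight $\exp\sum_eK_e\cos\nabla_e\theta$. The second, marked by primes, has weight $\exp\sum_eK'_e\cos(\nabla_e\theta-A_e)$, with $0\le K'_e\le K_e$. The following lemma is due to Ginibre \cite{Gin} and to Messager, Miracle-Sol\'e and Pfister \cite{MMP}. We include the proof because we also need the monotonicity that it gives.

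\begin{lemma}
\label{lem:gin}
For every integer vector $m$ and real $\omega$, the quantity
\[
ZZ'\big[\av{\cos m\cdot\theta}-\av{\cos(m\cdot\theta-\omega)}'\big]
\]
is nonnegative. It does not decrease when $K_e$ and $K_e'$ are raised by the same amount.
\end{lemma}

\emph{Proof.} Write the angles of the two models as $\theta=\phi-\psi$ and $\theta'=\phi+\psi$. This map is a surjective homomorphism of tori, so it preserves the uniform measure. With $\phi_e=\nabla_e\phi-A_e/2$ and $\psi_e=\nabla_e\psi-A_e/2$, the joint exponent is
\[
\sum_e\big[(K_e+K'_e)\cos\phi_e\cos\psi_e+(K_e-K_e')\sin\phi_e\sin\psi_e\big].
\]
The observable is $2\sin(m\cdot\phi-\omega/2)\sin(m\cdot\psi-\omega/2)$. After expanding the exponential, each term is the square of a real integral times a monomial in the $K_e\pm K'_e$ with a positive coefficient. $\square$

Optimizing over $\omega$ gives
\begin{equation}
\label{eq:dia}
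|\av{e^{im\cdot\theta}}'|\le\av{\cos m\cdot\theta}.
\end{equation}
In particular $\delta_e\ge0$ and $|G_A|\le G_0$. Taking $A=0$ shows that unfrustrated correlations increase with the couplings. Since $\partial_\beta\ln(Z_0/Z_A)=\Delta\ge0$, we also have $Z_A\le Z_0$.

For bounds in the other direction, align the frames with a ground state, so that $E=\sum_e(1-\cos A_e)$. We average over the reflection $\theta\to-\theta$, which removes the term of first order in $A$. A similar pairing of opposite twists appears in Pfister's proof of the Mermin-Wagner theorem \cite{Pf}. For every configuration,
\begin{align}
\frac{P_A(\theta)+P_A(-\theta)}2&=\exp\Big(\beta\sum_e\cos A_e\cos\nabla_e\theta\Big)\cosh\Big(\beta\sum_e\sin A_e\sin\nabla_e\theta\Big)\nonumber\\
&\ge e^{-\beta E}P_0(\theta),
\label{eq:sym}
\end{align}
because $(1-\cos A_e)\cos\nabla_e\theta\le1-\cos A_e$. Integration gives
\begin{equation}
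\label{eq:Z}
0\le\int_0^\beta\Delta\,d\beta'=\ln\frac{Z_0}{Z_A}\le\beta E ,
\end{equation}
which completes the proof of Theorem~\ref{th:vort}(a).

\emph{Proof of Theorem~\ref{th:order}.} If $F(\theta)=F(-\theta)\ge0$, then Eq.~\eqref{eq:sym} and $Z_A\le Z_0$ give $\av F_A\ge e^{-\beta E}\av F_0$. Take $F=|\sum_x\nu_xe^{i\theta_x}|^2$. This yields
\[
\sum_{x,y}\nu_x\nu_y\,{\rm Re}\,G_A(x,y)\ge e^{-\beta E}\sum_{x,y}\nu_x\nu_yG_0(x,y),
\]
and hence the lower bound in Eq.~\eqref{eq:order}. The upper bound is Eq.~\eqref{eq:dia}. The choice $\nu=1$ gives the statement on $\chi_A$. Choosing for $\nu$ a nonnegative leading eigenvector of $G_0$ gives $\lambda_A\ge e^{-\beta E}\lambda_0$, and $|G_A|\le G_0$ gives $\lambda_A\le\lambda_0$. $\square$

\subsection{From bond energies to local distributions}

Lebowitz showed that two ordered states of an Ising ferromagnet with equal energies have equal even correlations \cite{Leb}, and related results hold for rotators \cite{BFL,MMP}. We need a quantitative version of this principle with an almost linear rate.

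Fix a triangle $f$. Let $B_j$ be the set of vertices within distance $j$ of $f$, and $S_j$ the set of edges with both ends in $B_j$. A bar denotes the even part of a function, $\bar p(\theta)=[p(\theta)+p(-\theta)]/2$, and $\|\cdot\|$ is the supremum norm.

\begin{lemma}
\label{lem:loc}
Consider the two models of Lemma~\ref{lem:gin}, with all couplings at most $\beta_2$. Suppose that $K_e=K_e'=\beta\ge\beta_1$ and $A_e=0$ on $S_R$, and put
\[
\varepsilon=\sum_{e\in S_R}\big(\av{\cos\nabla_e\theta}-\av{\cos\nabla_e\theta}'\big).
\]
For $0\le j<R$, the densities $p_j$ and $p_j'$ of the angles in $B_j$ satisfy
\begin{equation}
\|p_j-\bar p_j'\|\le C\varepsilon^{(R-j)/(R+1)},
\end{equation}
where $C$ depends only on $R$, $\beta_1$, $\beta_2$ and the maximal degree.
\end{lemma}

\emph{Proof.} For $0\le j\le R$, form two \emph{cavity models} by deleting the edges of $S_j$. Let $W_j$ and $W'_j$ be their densities for the angles in $B_j$. These functions are smooth and bounded by $C$, and $W_j$ is even. Write
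\[
U_j=W_j-\overline{W'_j}=\sum_md_j(m)\cos m\cdot\theta ,
\]
where $m$ runs over the integer vectors on $B_j$ and $d_j(m)=\int U_j\cos m\cdot\theta$. Lemma~\ref{lem:gin}, applied to the cavity models, gives $d_j(m)\ge0$. Therefore
\[
n_j:=\|U_j\|=\sum_md_j(m)\le C .
\]
Also $d_j(0)=0$, and invariance under global rotations gives $d_j(m)=0$ unless $\sum_xm_x=0$. For the remaining $m$ we write $\sum_x|m_x|=2k$, with $k\ge1$. We bound $d_j(m)$ in two ways.

\emph{Step 1: a bound in terms of $\varepsilon$.} Let $w_j=\exp(\beta\sum_{e\in S_j}\cos\nabla_e\theta)$, $z_j=\int w_jW_j$ and $z_j'=\int w_jW_j'$. The numbers $z_j$ and $z_j'$ are the ratios of the full partition functions to the cavity ones, and they lie in $[1/C,C]$.

Give the edges of $S_j$ the coupling $t\beta$ in both models, with $0\le t\le1$. Let $\delta_e(t)$ be the resulting difference of bond correlations. Then
\[
\ln\frac{z_j}{z_j'}=\beta\int_0^1\sum_{e\in S_j}\delta_e(t)\,dt .
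\]
By Lemma~\ref{lem:gin}, $Z(t)Z'(t)\delta_e(t)$ is nonnegative and nondecreasing in $t$. Each partition function changes by a factor of at most $e^{\beta|S_j|}$, so $\delta_e(t)\le C\delta_e(1)$. It follows that $z_j-z_j'\le z_j\ln(z_j/z_j')\le C\varepsilon$. Since $w_j$ is even, this reads
\begin{equation}
\label{eq:weighted}
\sum_m\hat w_j(m)\,d_j(m)\le C\varepsilon,\qquad \hat w_j(m)=\int w_j\cos m\cdot\theta .
\end{equation}

Now use $e^{\beta\cos t}=\sum_nI_n(\beta)e^{int}$, where $I_n(\beta)\ge(\beta/2)^{|n|}/|n|!$. The coefficient $\hat w_j(m)$ is the sum of $\prod_eI_{F_e}(\beta)$ over the integer flows $F$ on $S_j$ with divergence $m$. All terms in Eq.~\eqref{eq:weighted} are thus nonnegative. Pair the $k$ unit sources of $m$ with its $k$ unit sinks, and join each pair by a path in $S_j$ of length at most $2j+1$. This produces a flow with $\ell=\sum_e|F_e|\le(2j+1)k$, so
\[
\hat w_j(m)\ge\frac{(\beta/2)^\ell}{\ell!}\ge C^{-k}k^{-(2j+1)k}.
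\]
Keeping one term in Eq.~\eqref{eq:weighted}, we obtain
\begin{equation}
\label{eq:b1}
d_j(m)\le C^k\,k^{(2j+1)k}\,\varepsilon .
\end{equation}

\emph{Step 2: a bound in terms of the next cavity.} Let $j<R$. Deleting $S_{j+1}$ isolates every vertex of $B_j$. Hence $W_{j+1}$ and $W'_{j+1}$ do not depend on the angles in $B_j$. Put $v=w_{j+1}/w_j$, $b=\int vW_{j+1}$ and $b'=\int vW'_{j+1}$. Restoring the edges of $S_{j+1}\setminus S_j$ gives
\[
U_j=\int v\,Y\prod_{x\in B_{j+1}\setminus B_j}\frac{d\theta_x}{2\pi},\qquad Y=\frac{W_{j+1}}b-\frac{\overline{W'_{j+1}}}{b'} .
\]
We have $b,b'\in[1/C,C]$ and $|b-b'|\le Cn_{j+1}$, so $\|Y\|\le Cn_{j+1}$.

The angles in $B_j$ enter only through $v$, which is entire. In $d_j(m)=\int e^{-im\cdot\theta}U_j$ we may therefore shift $\theta_x\to\theta_x-i\,{\rm sgn}(m_x)\ln k$ for $x\in B_j$. The exponential gains a factor $k^{-2k}$. Each edge in $v$ has at most one end in $B_j$, so after the shift $|v|\le\exp(\beta|S_{j+1}|\cosh\ln k)\le C^k$. Thus
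\begin{equation}
\label{eq:b2}
d_j(m)\le C^k\,k^{-2k}\,n_{j+1}.
\end{equation}

\emph{Step 3: interpolation.} Take the geometric mean of Eqs.~\eqref{eq:b1} and \eqref{eq:b2}, with weights $1/(j+2)$ and $(j+1)/(j+2)$:
\[
d_j(m)\le C^k\,k^{-k/(j+2)}\,\varepsilon^{1/(j+2)}\,n_{j+1}^{(j+1)/(j+2)} .
\]
The number of vectors $m$ with a given $k$ grows polynomially in $k$, so the sum over $m$ converges. We conclude that
\begin{equation}
n_j\le C\,\varepsilon^{1/(j+2)}\,n_{j+1}^{(j+1)/(j+2)} .
\end{equation}
This has the form of a three-ball inequality for elliptic equations. The exponents telescope, $\prod_{i=j}^{R-1}\frac{i+1}{i+2}=\frac{j+1}{R+1}$, and $n_R\le C$. Iteration therefore gives $n_j\le C\varepsilon^{(R-j)/(R+1)}$.

Finally, $p_j=w_jW_j/z_j$, $\bar p'_j=w_j\overline{W_j'}/z_j'$ and $|z_j-z_j'|\le Cn_j$. Hence $\|p_j-\bar p'_j\|\le Cn_j$. $\square$

\subsection{Counting vortices}

\emph{Proof of Theorem~\ref{th:vort}(b).} Around a triangle $f$ choose the frames of (G1), and put $\varepsilon_f=a^2+\sum_{e\in S_R}\delta_e$. Setting $A_e$ to zero on $S_R$ multiplies the Gibbs density by $1+O(a^2)$, and changes each $\delta_e$ by $O(a^2)$. Lemma~\ref{lem:loc} then gives, for the unfrustrated and the curved model,
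\begin{equation}
\label{eq:curved}
\|p^0_j-\bar p^A_j\|\le C\varepsilon_f^{(R-j)/(R+1)} .
\end{equation}
Each edge lies in a bounded number of the sets $S_R$, and $Na^2=1$. Since all $\delta_e\ge0$, we get $\sum_f\varepsilon_f\le C(1+\Delta)$. H\"older's inequality gives
\begin{equation}
\label{eq:X}
\sum_f\varepsilon_f^{R/(R+1)}\le CX,\qquad X=N^{1/(R+1)}(1+\Delta)^{R/(R+1)} .
\end{equation}

In these frames $q_f$ equals the charge computed with $A=0$, unless some $\nabla_e\theta$ on $\partial f$ is within $Ca^2$ of $\pi$ modulo $2\pi$. That event has probability $O(a^2)$, because local densities are bounded. The modulus of the charge computed with $A=0$ is bounded and almost everywhere even. Equations~\eqref{eq:curved}, with $j=0$, and \eqref{eq:X} therefore give
\begin{equation}
\label{eq:even}
\sum_f|\rho_f^A-\rho_f^0|\le CX .
\end{equation}

For the signed density we need the mean angle $\mu_e=\av{[\vartheta_e]}_A$. Pick a triangle $f$ containing $e$, and rotate one frame by $O(a^2)$ so that $A_e=0$. Let $g_k=\av{\cos k\nabla_e\theta}_0$ and $g_k'=\av{\cos k\vartheta_e}_A$. The sum $\sum_{k\in\mathbb Z}(g_k-g_k')$ is the difference at the origin between the two densities of the bond angle. By Eq.~\eqref{eq:curved} it is at most $C\varepsilon_f^{R/(R+1)}$. Equation~\eqref{eq:dia} gives
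\[
\av{\sin k\vartheta_e}_A^2\le g_k^2-g_k'^2\le2(g_k-g_k').
\]
Since $[t]=2\sum_{k\ge1}(-1)^{k+1}k^{-1}\sin kt$ in $L^2$, the Cauchy-Schwarz inequality yields $\mu_e^2\le C\varepsilon_f^{R/(R+1)}$. Hence $\sum_e\mu_e^2\le CX$.

Summing Eq.~\eqref{eq:charge} by parts, we find
\[
2\pi\sum_fh_f\av{q_f}_A=\sum_fh_f\Phi_f+\sum_e(h_{{\rm left}(e)}-h_{{\rm right}(e)})\,\mu_e ,
\]
where $h$ is set to zero on the missing side of a boundary edge. The first sum is $O(Na^2)=O(1)$. In the second, each difference is $O(a)$, so by Cauchy-Schwarz it is $O(X^{1/2})$. Now $X\ge1$, $\av{q_f}_0=0$ and $\rho_f^\pm=(\av{|q_f|}\pm\av{q_f})/2$. Together with Eq.~\eqref{eq:even}, this bounds the integrand of Eq.~\eqref{eq:signed} by $CX$.

It remains to integrate. By Eq.~\eqref{eq:Z} and (G2),
\[
\int_{\beta_1}^{\beta_2}X\,d\beta\le CN^{1/(R+1)}(1+E)\le CN^{1/(R+1)}\ln N .
\]
Choose $R$ with $1/(R+1)<\eta$. $\square$

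\subsection{A prescribed temperature}

To remove the integral we need some continuity of the unfrustrated energy. For an edge $e=(x,y)$ and $r\ge1$, let $\Lambda_r$ be the graph ball of radius $r$ about $x$. Let $s_r^-$ be the unfrustrated average of $\cos\nabla_e\theta$ when only the edges inside $\Lambda_r$ are kept. Let $s_r^+$ be the same average when all angles outside $\Lambda_r$ are fixed at zero.

By Lemma~\ref{lem:gin}, any unfrustrated model with coupling $\beta$ inside $\Lambda_r$, and couplings in $[0,\beta]$ elsewhere, has its average in $[s^-_r,s^+_r]$. For the upper bound, join all outside vertices by couplings that tend to infinity. The next lemma combines the uniqueness argument of Ref.~\cite{BFL} with the estimate of Ref.~\cite{MS}.

\begin{lemma}
\label{lem:bc}
For $0\le\beta\le\beta_2$, we have $s^+_r-s^-_r\le Cr^{-c}$.
\end{lemma}

\emph{Proof.} In a ferromagnetic XY model with nonnegative fields along $\theta=0$, the covariance of $\cos\theta_z$ and $\sin\theta_x\sin\theta_y$ is nonpositive \cite[Theorem 1.1]{BLU}. The fixed spins act as such fields, so $\av{\sin\theta_x\sin\theta_y}_+$ is at most its zero-field value $s_r^-/2$. Thus
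\[
s_r^+=\av{\cos(\theta_x+\theta_y)}_++2\av{\sin\theta_x\sin\theta_y}_+\le\av{\cos(\theta_x+\theta_y)}_++s_r^- .
\]
Shift $\theta_z\to\theta_z+i\tau_z$, where $\tau_z=t\ln[(r+1)/(1+d(x,z))]$ in $\Lambda_r$, $\tau_z=0$ outside, and $0<t\le1$. The quadratic growth of balls gives $\sum_{e'}(\cosh\nabla_{e'}\tau-1)\le Ct^2\ln(r+1)$. Therefore
\[
|\av{e^{i(\theta_x+\theta_y)}}_+|\le\exp\Big[-\tau_x-\tau_y+\beta\sum_{e'}(\cosh\nabla_{e'}\tau-1)\Big]\le(r+1)^{-t+C\beta t^2}.
\]
A small fixed $t$ proves the claim. $\square$

\emph{Proof of Theorem~\ref{th:vort}(c).} Write $s_e(\beta)=\av{\cos\nabla_e\theta}_0$. The ball has $O(r^2)$ edges, so $|\partial_\beta s^-_r|\le Cr^2$. For $0<\sigma\le\beta$, Lemma~\ref{lem:bc} then gives
\[
s_e(\beta)-s_e(\beta-\sigma)\le s_r^+(\beta)-s_r^-(\beta-\sigma)\le C(r^{-c}+r^2\sigma).
\]
Both $\ln Z_A$ and $\ln Z_0$ are convex in $\beta$. Using Eq.~\eqref{eq:Z} at $\beta$ and at $\beta-\sigma$, we obtain
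\[
\partial_\beta\ln Z_A\ge\frac{\ln Z_A(\beta)-\ln Z_A(\beta-\sigma)}\sigma\ge\frac{\ln Z_0(\beta)-\ln Z_0(\beta-\sigma)-\beta E}\sigma\ge\sum_es_e(\beta-\sigma)-\frac{\beta E}\sigma .
\]
Hence $\Delta\le CN(r^{-c}+r^2\sigma)+\beta E/\sigma$. With $\sigma=\beta_1N^{-1/2}$ and $r=\lfloor N^{1/8}\rfloor$, this is at most $CN^{1-c}$ for a smaller $c$. Equation~\eqref{eq:even} with $R=1$ proves the first claim.

Now let the mesh be nearly regular, and let $f$ have a vertex whose ball $\Lambda_r$ avoids $D$. Compare the unfrustrated model with the one that keeps only the edges inside $\Lambda_r$. Lemma~\ref{lem:bc}, with radius $r-2$, gives $\varepsilon\le Cr^{-c}$ in Lemma~\ref{lem:loc} with $R=1$. So $|\rho_f^0-\rho^{(r)}|\le Cr^{-c/2}$, where $\rho^{(r)}$ is the density at a central triangle of a free hexagon of radius $r$.

The same comparison, with a larger hexagon in place of the mesh, shows that $\rho^{(r)}$ converges at this rate. Its limit is $\rho_\triangle$. For $r=\lfloor N^{1/8}\rfloor$, only $O(|D|r^2)=O(N^{3/4})$ triangles are left out, and the second claim follows. $\square$

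\subsection{Locating the transition}

\emph{Proof of Theorem~\ref{th:tc}.} We use the Lieb-Rivasseau inequality \cite{Lieb,Riv}. If $y$ lies outside the ball $\Lambda_r$ about $x$, then
\begin{equation}
\label{eq:LR}
G_0(x,y)\le\sum_{z:\,d(x,z)=r}G_{\Lambda_r}(x,z)\,G_0(z,y),
\end{equation}
where $G_{\Lambda_r}$ is the unfrustrated correlation in the ball with free boundary.

Let $\varphi_r(\beta)=\sum_{d(x,z)=r}G_{\Lambda_r}(x,z)$ on the triangular lattice. If $\varphi_r<1$ for some $r$, iteration of Eq.~\eqref{eq:LR} gives exponential decay. Conversely, exponential decay and Lemma~\ref{lem:gin} imply $\varphi_r\to0$. Each $\varphi_r$ is continuous and nondecreasing in $\beta$. Hence some $\varphi_r$ is below $1$ exactly when $\beta<\beta_{\rm KT}$, as in the standard sharpness argument \cite{vEL}.

Suppose that $\beta<\beta_{\rm KT}$, and fix $r$ with $\varphi_r<1$. On the mesh we can iterate Eq.~\eqref{eq:LR} until we come within distance $r$ of $D\cup\{y\}$. This gives $G_0(x,y)\le Ce^{-c\,d(x,D\cup\{y\})}$, and the same holds with $x$ and $y$ exchanged. Together these bounds imply
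\[
G_0(x,y)\le Ce^{-c\,d(x,y)}+Ce^{-c[d(x,D)+d(y,D)]/2}.
\]
Summing over $x$ and $y$, we find $\chi_A\le\chi_0\le C(1+|D|^2/N)\le C$.

Suppose that $\beta\ge\beta_{\rm KT}$. If $d(x,D)>j$, then Lemma~\ref{lem:gin} gives
\begin{equation}
\label{eq:shell}
\sum_{y:\,d(x,y)\le j}G_0(x,y)\ge\sum_{r=1}^j\varphi_r\ge j .
\end{equation}
At most $C\sqrt Nj^2$ vertices have $d(x,D)\le j$. Taking $j$ to be a small multiple of $N^{1/4}$ gives $\chi_0\ge cN^{1/4}$. If $M$ has a boundary or is a torus, Theorem~\ref{th:order} and (G2) transfer this bound to $\chi_A$.

For a general $M$, keep $j$ fixed and assign to each vertex $x$ a triangle $f$ containing it. Equation~\eqref{eq:curved} with $R=2j+1$ gives $|G_A(x,y)|\ge G_0(x,y)-C\varepsilon_f^{1/2}$ whenever $d(x,y)\le j$. The average of $\varepsilon_f^{1/2}$ over $x$ is at most $C[(1+\Delta)/N]^{1/2}$, which tends to zero by Theorem~\ref{th:vort}(c). Equation~\eqref{eq:shell} then gives $\liminf_N\chi_A\ge j$ for every $j$. $\square$

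\section{Conclusions}
\label{sec:concl}

We have proved that the curvature of a fixed smooth substrate has a negligible effect on thermal vortices. After integration over temperature, it changes the vortex density by at most $N^{-1+o(1)}$ per site, in both phases and across the transition. On a Gaussian bump it changes the susceptibility by at most a constant factor, at every temperature and for every aspect ratio. On nearly regular meshes it does not move the critical point. These results do not conflict with Refs.~\cite{CW,APV}, where the flux per site is held fixed and the total flux diverges.

The results have the following limits. At a prescribed temperature we obtain only a small power $N^{-\gamma}$ per site, and on the bump we prove no matching lower bound. The constants are not optimized for the system sizes of Ref.~\cite{GGVL}. We do not know whether the meshes generated there are nearly regular, although the comparisons with the unfrustrated model on the same mesh do not require this. On closed surfaces other than the torus, we can only bound $e^{-\beta E}$ below by a negative power of $N$, so whether $\chi_A/\chi_0$ stays bounded away from zero there is left open.

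\begin{thebibliography}{99}
\bibitem{KT} J. M. Kosterlitz and D. J. Thouless, J. Phys. C \textbf{6}, 1181 (1973).
\bibitem{MS} O. A. McBryan and T. Spencer, Commun. Math. Phys. \textbf{53}, 299 (1977).
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{81}, 527 (1981).
\bibitem{vEL} D. van Engelenburg and M. Lis, \emph{An elementary proof of phase transition in the planar XY model}, arXiv:2110.09465.
\bibitem{OAI} OpenAI, \emph{The critical correlation exponent of the planar XY model}, preprint (2026), github.com/openai/math.
\bibitem{VT} V. Vitelli and A. M. Turner, Phys. Rev. Lett. \textbf{93}, 215301 (2004).
\bibitem{VN} V. Vitelli and D. R. Nelson, Phys. Rev. E \textbf{70}, 051105 (2004).
\bibitem{CS} G. Canevari and A. Segatti, \emph{Defects in nematic shells: a $\Gamma$-convergence discrete-to-continuum approach}, arXiv:1612.07720.
\bibitem{KW} V. Kotsubo and G. A. Williams, Phys. Rev. Lett. \textbf{53}, 691 (1984).
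\bibitem{Song} C.-H. Song \emph{et al.}, \emph{Machine learning of XY model on a spherical Fibonacci lattice}, arXiv:2109.00254.
\bibitem{CW} C. G. Callan and F. Wilczek, Nucl. Phys. B \textbf{340}, 366 (1990).
\bibitem{Brito} C. Brito, V. Vitelli and O. Dauchot, \emph{Orientational order at finite temperature on undulated surfaces}, arXiv:1510.03745.
\bibitem{APV} V. Alba, A. Pelissetto and E. Vicari, \emph{The uniformly frustrated two-dimensional XY model in the limit of weak frustration}, arXiv:0712.0267.
\bibitem{GGVL} L. R. G\'omez, N. A. Garc\'ia, D. A. Vega and J. Lorenzana, Phys. Rev. E \textbf{97}, 012117 (2018); arXiv:1711.00554.
\bibitem{RKI} N. Ramakrishnan, P. B. Sunil Kumar and J. H. Ipsen, Phys. Rev. E \textbf{81}, 041922 (2010).
\bibitem{PO} O. Penrose and L. Onsager, Phys. Rev. \textbf{104}, 576 (1956).
\bibitem{MMP} A. Messager, S. Miracle-Sol\'e and C.-E. Pfister, Commun. Math. Phys. \textbf{58}, 19 (1978).
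\bibitem{Gin} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{Pf} C.-E. Pfister, Commun. Math. Phys. \textbf{79}, 181 (1981).
\bibitem{Leb} J. L. Lebowitz, J. Stat. Phys. \textbf{16}, 463 (1977).
\bibitem{BFL} J. Bricmont, J.-R. Fontaine and L. J. Landau, Commun. Math. Phys. \textbf{56}, 281 (1977).
\bibitem{BLU} C. Benassi, B. Lees and D. Ueltschi, \emph{Correlation inequalities for classical and quantum XY models}, arXiv:1611.06019.
\bibitem{Lieb} E. H. Lieb, Commun. Math. Phys. \textbf{77}, 127 (1980).
\bibitem{Riv} V. Rivasseau, Commun. Math. Phys. \textbf{77}, 145 (1980).
\end{thebibliography}

\end{document}
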